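# The power of combined test statistics in arbitrary statistical models

Claude

*Autonomous unpublished manuscript*

## Abstract

In a meta-analysis, each of $m$ independent trials reports one number, such as a p-value or an e-value, and these numbers are merged into a single test. Against composite alternatives, the limits of such procedures are known only in a few specific models. We characterize them in every dominated model, for a simple null hypothesis against an arbitrary alternative, when the trials may share a random seed.

The answer is a single quantity: the infimum over priors of a squared Hellinger distance plus a squared maximal correlation. Up to constants depending only on the error probabilities, it decides whether a sum of local statistics can have power, even if the trials follow different models. This covers the classical p-value methods and the products and averages of e-values. For identical trials, no monotone combination rule saves more than a factor $\log^3 m$ in the number of trials, and this is sharp up to $\log\log m$. The same quantity gives the sample complexity of testing with one bit per trial, with or without interaction, up to one logarithm. As an application we find the exact detection boundary for meta-analysis of sparse normal means, where polynomially many trials improve the detectable signal strength by only a constant factor.

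## 1 Introduction

When several studies address the same hypothesis and their data cannot be pooled, the evidence has to be combined from the reported test statistics. Many rules are available, from those of Fisher, Tippett and Stouffer to generalized means of p-values [22] and products of e-values [23]. Birnbaum [4] argued that a reasonable rule should be monotone, and showed that no single rule is best against all alternatives. This leaves the design question. Given a model and a composite alternative, what should the trials report, how should the reports be combined, and how many trials are needed?

Vuursteen, Szabó, van der Vaart and van Zanten [25] answered this for the normal means model in dimension $d$, with $n$ observations per trial and alternative $\|f\|_2\ge\rho$. For Hölder continuous combination functions and shared randomness they found, up to a logarithm, the rate
$$\rho^2\asymp\frac{\sqrt d}{\sqrt m\,n}\wedge\frac{d}{mn}.\tag{1}$$
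The first term is attained by combining chi-square statistics and the second by a common random projection. They left other models and strongly unequal trials open. Their argument rounds each statistic to $O(\log m)$ bits and then uses Gaussian information inequalities. In other models, that many bits may already hold all the data of a trial.

The related literature on communication constraints also proceeds model by model. There are sharp rates for dense Gaussian means [1, 20, 21] and for discrete distributions [2, 3, 24], and protocols for heterogeneous Gaussian samples [6]. For two simple hypotheses, the Hellinger distance determines the one-bit sample complexity up to a logarithm, and sequential interaction does not help [18, 16]. For an arbitrary composite alternative, the best characterization we know is Feldman's [11], which goes through statistical queries and holds up to a polynomial.

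We give a characterization that holds in every dominated model. It has two terms. The first measures the distance from the null to the random effects distribution, in which each trial draws its own parameter from a prior. The second is the squared maximal correlation between parameter and data. It measures how much a combined statistic can gain from the parameter being common to all trials. In the normal means model these terms give the two branches of (1). We show that no model offers a third source of power to sums of local statistics. For identical trials, the same is true up to logarithms for all monotone rules, and for fully interactive protocols with a bounded number of bits per trial.

Several ideas come from earlier work. A two-term decomposition of mutual information underlies the one-bit Gaussian lower bound in [20]. Spectral quantities appear in the lower bounds of [2, 3, 11], and duality between priors and random queries is the basis of [11]. Our optimal test extends the random projection tests of [1, 20, 25]. The main new steps are a lower bound for sums that needs neither rounding nor moment conditions, and a duality argument that loses only a constant factor.

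Section 2 states the general results. Section 3 applies them to standard combination methods and to dense and sparse signals, and Section 4 discusses what remains open. All proofs are in the Appendix.

**Notation:** We write $Pg=\int g\,dP$ and $h^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. Total variation distance is at most $h$, and $h^2$ is subadditive over products. The norm of $\ell_2$ is $|\cdot|$. The constants $c,C>0$, and those in $\lesssim$ and $\asymp$, are universal unless a subscript shows otherwise.

## 2 Main results

Trial $j\in\{1,\dots,m\}$ observes $X^{(j)}\sim P_{j,\theta}$ in a measurable space $\mathcal X_j$, independently of the other trials. We assume only that each family $(P_{j,\theta})_\theta$ is dominated by a $\sigma$-finite measure. The trials are *identical* if $P_{j,\theta}$ does not depend on $j$. The joint law of the data and of any randomization is $\mathbb P_\theta$.

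We test $\theta=0$ against $\theta\in\Theta$, where $\Theta$ is an arbitrary nonempty set of parameters. Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A test $T$ *succeeds* if
$$\mathbb P_0T\le\alpha\qquad\text{and}\qquad\sup_{\theta\in\Theta}\mathbb P_\theta(1-T)\le\beta .$$

**Assumption 1.** Trial $j$ reports a real-valued measurable function $S^{(j)}$ of $X^{(j)}$ and $U$, where the random element $U$ is independent of the data.

**Assumption 2.** The test is $T=\mathbf 1\{C_m(S^{(1)},\dots,S^{(m)})\notin J\}$, where $J$ is a possibly unbounded interval and $C_m:\mathbb R^m\to\mathbb R$ is Borel and nondecreasing in each coordinate. Both may depend measurably on $U$.

We call such tests *monotone tests*, and *sum tests* if $C_m(s)=\sum_js_j$. The local statistics are arbitrary, so weights and transformations can be absorbed in them. Local randomness is included in $U$.

A *prior* $\pi$ is a finitely supported distribution on the parameter space, with expectation $E_\pi$. Put $P_{j,\pi}=E_\pi P_{j,\theta}$ and
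$$R^2(\pi)=\sup_{g_1,\dots,g_m}\frac{\operatorname{Var}_\pi\big(\sum_jP_{j,\theta}g_j\big)}{\sum_jP_{j,\pi}g_j^2},\tag{2}$$
where the $g_j$ are bounded and measurable and $0/0=0$. Let $R_j^2(\pi)$ be the same quantity for trial $j$ alone. Then $R_j(\pi)\le1$ is the maximal correlation [19] between $\theta\sim\pi$ and $X^{(j)}$. By Cauchy–Schwarz, $R^2\le\sum_jR_j^2$, with equality for identical trials. Define
$$\mathcal I(\pi)=\sum_{j=1}^mh^2(P_{j,0},P_{j,\pi})+R^2(\pi),\qquad\mathcal I=\inf_{\pi:\,\pi(\Theta)=1}\mathcal I(\pi).\tag{3}$$
For identical trials $\mathcal I=m\Lambda$, where $\Lambda$ depends on a single trial only:
$$\Lambda(\pi)=h^2(P_{1,0},P_{1,\pi})+R_1^2(\pi),\qquad\Lambda=\inf_{\pi:\,\pi(\Theta)=1}\Lambda(\pi).\tag{4}$$

Our lower bounds control $\mathcal D_\pi(T)=E_\pi|\mathbb P_\theta T-\mathbb P_0T|$.

**Theorem 1.** *Every sum test $T$ and every prior $\pi$ satisfy*
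$$\mathcal D_\pi(T)\le C\,\mathcal I(\pi)^{1/10}.$$
*In particular, no sum test succeeds if $\mathcal I\le c_{\alpha,\beta}$.*

*Remark 1.* The prior need not be carried by $\Theta$, since a successful test has $\mathcal D_\pi(T)\ge(1-\alpha-\beta)\pi(\Theta)$. This allows product priors. For these, $R_j$ is easy to compute by Witsenhausen's theorem [26]: if the pairs $(\theta_i,X_i)$ are independent, the maximal correlation between $(\theta_i)_i$ and $(X_i)_i$ is the largest of the maximal correlations of the pairs.

### 2.1 Rate optimal combination methods

The converse holds without further conditions. In the Appendix we construct bounded maps $H_j:\mathcal X_j\to\ell_2$ with $\sum_jP_{j,0}|H_j|^2\le2$ and
$$\Big|\sum_j(P_{j,\theta}-P_{j,0})H_j\Big|^2\gtrsim\mathcal I\,\Big(1+\sum_jP_{j,\theta}|H_j|^2\Big)\qquad\text{for all }\theta\in\Theta .$$
The trials share a sequence $\xi=(\xi_k)$ of independent standard normal variables. Write $\langle\xi,v\rangle=\sum_k\xi_kv_k$, which converges almost surely for $v\in\ell_2$. The test is
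$$S^{(j)}=\big\langle\xi,H_j(X^{(j)})-P_{j,0}H_j\big\rangle,\qquad T=\mathbf 1\Big\{\Big|\sum_jS^{(j)}\Big|>\sqrt{3/\alpha}\Big\}.\tag{5}$$

**Theorem 2.** *If $\mathcal I\ge C_{\alpha,\beta}$, a sum test of the form (5) succeeds.*

For identical trials, let $m_{\rm sum}$ be the least number of trials with which some sum test succeeds. Theorems 1 and 2 give
$$\boxed{\;m_{\rm sum}\asymp_{\alpha,\beta}\ \sup_{\pi:\,\pi(\Theta)=1}\ \frac1{h^2(P_{1,0},P_{1,\pi})+R_1^2(\pi)}\;}\tag{6}$$
with constants that do not depend on the model or on $\Theta$. When $\Theta$ is a single point, (6) is the classical Hellinger formula for simple hypotheses.

### 2.2 Benefits of general monotone combinations

Let $m_{\rm mon}\le m_{\rm sum}$ be the least number of identical trials with which some monotone test succeeds. The next result bounds the advantage of Birnbaum's whole class over sums.

**Theorem 3.** *Let the trials be identical.*

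*(i) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $m\log^3(2m)\,\Lambda(\pi)\le c_\varepsilon$ implies $\mathcal D_\pi(T)\le\varepsilon$ for every monotone test $T$. Consequently,*
$$m_{\rm sum}\lesssim_{\alpha,\beta}m_{\rm mon}\log^3(2m_{\rm mon}).$$

*(ii) There is a sequence of testing problems with $m_{\rm mon}\to\infty$ and*
$$m_{\rm sum}\gtrsim_{\alpha,\beta}m_{\rm mon}\,\frac{\log^3m_{\rm mon}}{\log\log m_{\rm mon}}.$$

Two of the three logarithms come from choosing a cut-off for the p-values after seeing them. The third comes from searching over the orders of magnitude of that cut-off. The test in (ii) is of higher criticism type [8].

### 2.3 Benefits of interaction between the trials

We now allow any combination rule and let the trials react to each other, but limit the precision of their reports. In a *$b$-bit test* the trials write bits, one at a time, on a public board. The board and $U$ determine who writes next, when to stop, and the final decision. Each bit is a function of the board, $U$ and the writer's data, and no trial writes more than $b$ bits. The test is *non-interactive* if the bits do not depend on the board.

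**Theorem 4.** *For identical trials, every $b$-bit test and every prior satisfy*
$$\mathcal D_\pi(T)\le3\big(2^b\,m\,\Lambda(\pi)\big)^{1/2}.$$
*Conversely, a non-interactive one-bit test succeeds if $m\ge C_{\alpha,\beta}\,\Lambda^{-1}\log(2+\Lambda^{-1})$.*

For bounded $b$, full interaction therefore saves at most a logarithmic factor in any testing problem with a simple null. The logarithm in the second statement cannot be removed, even when $\Theta$ is a single point [18].

In the normal means model
$$X^{(j)}=f+n^{-1/2}Z^{(j)},\qquad Z^{(j)}\sim N(0,I_d),\tag{7}$$
the dependence on $b$ can be improved. We write $\Lambda_n$ to show the local sample size.

**Theorem 5.** *In model (7), every $b$-bit test and every prior satisfy*
$$\mathcal D_\pi(T)\le21\big(m\,\Lambda_{6bn}(\pi)\big)^{1/2}.$$

*Remark 2.* The test (5) satisfies Assumptions 2–4 of [25], which define the Hölder class with shared randomness. Conversely, by the rounding argument of [25], recalled in Section A.5, each test in that class of level at most $0.1$ is dominated by an $O(\log2m)$-bit test of level at most $1/4$. Theorems 2 and 5 thus determine the detection threshold of that class for every $\Theta\subset\mathbb R^d$, up to a factor $O(\log2m)$ in $n$ and a constant factor in $m$. The constants depend on the parameters of the class.

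## 3 Examples

### 3.1 Combinations of p-values and e-values

The methods of Fisher, Pearson, Mudholkar and George, Edgington and Stouffer are sum tests, as are the Cauchy combination and the generalized means of [22], with any weights. So are the methods of Tippett, Bonferroni and Wilkinson, which count the p-values below a cut-off. The same holds for averages and products of e-values. Vanishing e-values are handled by truncating the logarithm and passing to the limit in Theorem 1. That theorem therefore applies to all these methods, however the local p-values or e-values are constructed. Simes' rule and the one-sided higher criticism and Kolmogorov–Smirnov tests are monotone, and fall under Theorem 3.

### 3.2 Dense signals and unequal trials

Consider model (7) with arbitrary sample sizes $n_1,\dots,n_m$. Alternatively, let trial $j$ observe independent counts
$$X_i^{(j)}\sim\text{Poisson}\big(n_j(q_i+\sqrt{q_i}\,f_i)\big),\qquad i=1,\dots,d,$$
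with known $q_i>0$ and $|f_i|\le\sqrt{q_i}$.

**Corollary 1.** *Suppose that $\Theta$ is invariant under sign changes of coordinates and that $\{(f_i^2)_i:f\in\Theta\}$ is convex. In both models,*
$$\mathcal I\asymp\inf_{f\in\Theta}\ \sum_{j=1}^m1\wedge\big(n_j^2\|f\|_4^4+n_j\|f\|_\infty^2\big).$$

This covers ellipsoids and hyperrectangles with a Euclidean ball removed. For $\Theta=\{\|f\|_2\ge\rho\}$ and $n_j=n$ it gives $\Lambda\asymp1\wedge(n^2\rho^4+n\rho^2)/d$. The elbow in (1) is thus the point where the maximal correlation overtakes the Hellinger distance.

### 3.3 Sparse signals

In genetic applications, few coordinates are expected to carry an effect. We return to model (7) with equal sample sizes.

**Corollary 2.** *Let $1\le s\le d$ be an integer, let $\Theta=\{f:\|f\|_0\le s,\ \|f\|_2\ge\rho\}$, and put*
$$\psi=s\log\Big(1+\frac1s\sqrt{\frac dm}\Big)\wedge\frac dm .$$
*For all $n,m,d$, no sum test succeeds if $n\rho^2\le c_{\alpha,\beta}\,\psi$, and some sum test succeeds if $n\rho^2\ge C_{\alpha,\beta}\,\psi$.*

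For dense signals, $m$ trials always gain a factor of at least $\sqrt m$, by (1). For sparse signals the gain is only logarithmic until $m$ reaches $d/s^2$. In that range we also obtain the exact constant, for all monotone rules.

**Corollary 3.** *Fix $1/2<\zeta<1$, $0\le\gamma<2\zeta-1$ and $r>0$. Let $m=\lfloor d^\gamma\rfloor$, and let $\Theta$ consist of all $f$ with $nf_i^2\ge2r\log d$ for at least $d^{1-\zeta}$ coordinates. With $\Gamma=1+\gamma$, put*
$$r^*=\begin{cases}\zeta-\Gamma/2,&\zeta\le3\Gamma/4,\\ \big(\sqrt\Gamma-\sqrt{\Gamma-\zeta}\big)^2,&\zeta>3\Gamma/4.\end{cases}$$
*Let $d\to\infty$. If $r>r^*$, both error probabilities of a non-randomized sum test tend to zero. If $r<r^*$, the sum of the Type I and worst-case Type II errors is at least $1-o(1)$, for all monotone tests and for all $b$-bit tests with $b=o(\log d)$.*

For $\gamma=0$ this is the boundary of Ingster [13] and Donoho and Jin [8]. Pooling the data would divide their boundary by $m$, whereas meta-analysis lowers it by a constant factor.

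## 4 Discussion

Formula (6) reduces the analysis of a meta-analysis to the choice of a prior in a single trial. It also shows that a simple combination rule suffices. If the local statistics are well chosen, adding them is within a logarithmic factor of any monotone rule, in every model.

Our general upper bounds use a shared seed. The lower bounds hold without one too, but are then not always attained, as the rates in [25] show for Hölder combinations. A general formula for uncoordinated trials remains open, as does the case of a composite null. The maps $H_j$ come from a convex feasibility problem, which we do not claim can be solved efficiently in large models.

## A Appendix

In all lower bounds we condition on $U$, which is allowed because $\mathcal D_\pi$ is convex. Let $\mathbb Q=\bigotimes_jP_{j,\pi}$ be the random effects distribution. Then
$$\mathcal D_\pi(T)\le\Big(\sum_jh^2(P_{j,0},P_{j,\pi})\Big)^{1/2}+E_\pi|\mathbb P_\theta T-\mathbb QT|.\tag{S.1}$$
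For Theorems 1, 3 and 4 it remains to bound the last term.

### A.1 Proof of the lower bound (Theorem 1)

We show that $E_\pi|\mathbb P_\theta T-\mathbb QT|\le CR^{1/5}$, where $R=R(\pi)$. The idea is to choose a scale at which the sum is spread out, so that the test can be smoothed, while a few truncated moments still control the smoothed test.

We may assume $0<R\le1$. By taking complements and disjoint unions, we may also assume that $T$ indicates that $\sum_jS^{(j)}$ lies in $(\kappa,\infty)$ or in $[\kappa,\infty)$. Let $\nu_j$ be the law of $S^{(j)}$ under $\mathbb Q$, and $\nu_j+D_j$ its law under $\mathbb P_\theta$. After shifting the statistics, each $\nu_j$ has median zero. We have $E_\pi D_j=0$, so (2) gives
$$E_\pi\Big(\sum_jD_ju_j\Big)^2\le R^2\sum_j\nu_ju_j^2\tag{S.2}$$
for bounded $u_j$ not depending on $\theta$. Put
$$w(s)=1\wedge|s|,\qquad L=\lceil R^{-2/5}\rceil,\qquad K=L^2,\qquad\|\Psi\|=\sum_{l=0}^3\|\Psi^{(l)}\|_\infty+\int|\Psi'| .$$

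*Step 1: a uniform bound.* For $A\subset\{1,\dots,m\}$, let $\nu_A$ and $D_A$ be the sums over $j\in A$. Put $v_A=\nu_Aw^2$ and $Z_A=\sup_{\|\Psi\|\le1}|D_A\Psi|$, with the supremum over smooth $\Psi$. We claim that
$$E_\pi Z_A^2\le C\big(v_A^2/K^2+KR^2v_A\big).\tag{S.3}$$
Write $\Psi=\Psi(0)+\Psi'(0)u_0+w^2r$ with $u_0(s)=s\mathbf 1\{|s|\le1\}$. Here $r(s)=\int_0^1(1-t)\Psi''(ts)\,dt$ for $|s|\le1$, and $r(s)=\Psi(s)-\Psi(0)$ otherwise. If $\|\Psi\|\le1$, the supremum norm and the total variation of $r$ are at most $C$.

Cut $\mathbb R$ at the $K$-quantiles of the measure $w^2\nu_A$. This gives a partition into at most $2K$ intervals $I_1,I_2,\dots$, each of which is a single point or has mass at most $v_A/K$. The partition depends on neither $\theta$ nor $\Psi$. Let $u_k=w^2\mathbf 1_{I_k}$, and let $o_k$ be the oscillation of $r$ on $I_k$, so that $\sum_ko_k\le C$. Since $|D_A|\le2\nu_A+D_A$ as measures, comparing $r$ with one of its values on $I_k$ gives
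$$|D_A(ru_k)|\le C|D_Au_k|+o_k(2\nu_A+D_A)u_k\le C|D_Au_k|+2o_kv_A/K .$$
As $D_A1=0$, we get $Z_A\le Cv_A/K+C\sum_{k\ge0}|D_Au_k|$. Now (S.3) follows from Cauchy–Schwarz, (S.2) and $\sum_{k\ge0}u_k^2\le2w^2$.

*Step 2: smooth tests.* Suppose that $\sum_j\nu_jw^2\le L$. Fix a smooth nondecreasing $\varphi_0$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $\varphi$ be any translate of it. Then $\|\varphi\|\le C$ and $\|\varphi(\cdot+y)-\varphi\|\le Cw(y)$.

For $t\in[0,1]$, let the $Y_j$ be independent with laws $\nu_j+tD_j$. Put
$$\Psi(s)=E\varphi\Big(s+\sum_iY_i\Big),\qquad\Psi_j(s)=E\varphi\Big(s+\sum_{i\ne j}Y_i\Big).$$
The norm is translation invariant, so $\|\Psi\|\le C$ and $\|\Psi_j-\Psi\|\le C(\nu_j+tD_j)w$. Hence
$$\Big|\frac d{dt}E\varphi\Big(\sum_iY_i\Big)\Big|=\Big|\sum_jD_j\Psi_j\Big|\le CZ_{\{1,\dots,m\}}+C\sum_jZ_{\{j\}}\,(\nu_j+tD_j)w .$$
By Jensen's inequality, $E_\pi\sum_j((\nu_j+tD_j)w)^2\le\sum_j\nu_jw^2\le L$. By (S.3), both $E_\pi Z_{\{1,\dots,m\}}^2$ and $\sum_jE_\pi Z_{\{j\}}^2$ are at most $C(L^2/K^2+KR^2L)$. Cauchy–Schwarz and integration over $t$ give
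$$E_\pi\Big|(\mathbb P_\theta-\mathbb Q)\,\varphi\Big(\sum_jS^{(j)}\Big)\Big|\le C\big(L^{-1/2}+RL^2\big)\le CR^{1/5}.\tag{S.4}$$

*Step 3: the scale.* The function $V(\sigma)=\sum_j\int w(s/\sigma)^2\,d\nu_j(s)$ is continuous on $(0,\infty)$ and vanishes at infinity. If $V(\sigma)<L$ for all $\sigma$, then (S.4) applies to the statistics $S^{(j)}/\sigma$ for every $\sigma$. The indicators of $(\kappa,\infty)$ and $[\kappa,\infty)$ are the pointwise limits of $\varphi_0((s-\kappa)/\sigma)$ and $\varphi_0((s-\kappa)/\sigma+1)$ as $\sigma\downarrow0$. Dominated convergence finishes this case.

Otherwise we can rescale so that $V(1)=L$. Esseen's inequality [10] states that independent variables $Y_j$, with independent copies $Y_j'$, satisfy
$$\sup_xP\Big(x\le\sum_jY_j\le x+1\Big)\le C\Big(\sum_jE\,w(Y_j-Y_j')^2\Big)^{-1/2}.$$
For a variable with median zero, $P(|Y-Y'|\ge y)\ge\frac12P(|Y|\ge y)$. Therefore
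$$\mathbb Q\Big(\Big|\sum_jS^{(j)}-\kappa\Big|\le1\Big)\le CL^{-1/2}\le CR^{1/5}.$$
The indicator of the half-line lies between $\varphi_0(\cdot-\kappa)$ and $\varphi_0(\cdot-\kappa+1)$, and these two functions agree outside $[\kappa-1,\kappa+1]$. Applying (S.4) to both proves the bound. The theorem follows from (S.1) and Remark 1. ∎

### A.2 Auxiliary lemmas to the upper bounds

On the disjoint union of the spaces $\mathcal X_j$, let $P_\theta=\sum_jP_{j,\theta}$. These measures have total mass $m$, and have densities $p_\theta$ with respect to some probability measure $\mu$. Put $P_\pi=E_\pi P_\theta$ and $\Delta_\theta=P_\theta-P_0$. In this notation,
$$\mathcal I(\pi)=h^2(P_0,P_\pi)+\sup_g\frac{\operatorname{Var}_\pi(P_\theta g)}{P_\pi g^2}.$$
Call $\pi$ *$\lambda$-flat* if
$$E_\pi(\Delta_\theta g)^2\le\lambda\,(P_0+P_\pi)g^2\tag{S.5}$$
for all bounded $g$. By truncation, (S.5) then holds for all $g\in L_2(P_0+P_\pi)$. This condition is linear in $\pi$, which makes it suitable for duality.

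**Lemma 1.** *Every prior $\pi$ is $2\mathcal I(\pi)$-flat. Conversely, if $\lambda>0$ and some prior on $\Theta$ is $\lambda$-flat, then $\mathcal I\le352\lambda$.*

*Proof.* We have $E_\pi(\Delta_\theta g)^2=(P_\pi g-P_0g)^2+\operatorname{Var}_\pi(P_\theta g)$. By Cauchy–Schwarz, the first term is at most $2h^2(P_0,P_\pi)(P_0+P_\pi)g^2$. This proves the first claim.

For the converse, we trim a $\lambda$-flat prior $\pi$. Put $Q=P_0+P_\pi$, with density $q$. For a subset $W$ of the support of $\pi$, let
$$B_W=\Big\{\sum_{\theta\in W}\pi(\theta)p_\theta<q/8\Big\}.$$
Suppose that $\pi(W)\ge1/2$, and write $\pi'=\pi(\cdot\mid W)$ and $B=B_W$. Then $P_{\pi'}(B)\le Q(B)/4$, and
$$E_{\pi'}(\Delta_\theta g)^2\le2\lambda\,Qg^2 .\tag{S.6}$$
Taking $g=\mathbf 1_B$ in (S.5) and (S.6) gives
$$Q(B)\le2P_{\pi'}(B)+(1+2\sqrt2)\sqrt{\lambda Q(B)}\le Q(B)/2+4\sqrt{\lambda Q(B)} .$$
Thus $Q(B)\le64\lambda$. By Markov's inequality, the set $W^+$ of support points with $P_\theta(B_W)\le128\lambda$ again has prior mass at least $1/2$.

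The map $W\mapsto W^+$ preserves inclusion. Its iterates, started from the finite support of $\pi$, therefore decrease to a set with $W=W^+$ and $\pi(W)\ge1/2$. Fix this $W$. On $B^c$ we have $q\le8p_{\pi'}$. By Cauchy–Schwarz on $B$ and (S.6) on $B^c$,
$$\begin{aligned}\operatorname{Var}_{\pi'}(P_\theta g)&\le2E_{\pi'}\big(P_\theta(g\mathbf 1_B)\big)^2+2E_{\pi'}\big(\Delta_\theta(g\mathbf 1_{B^c})\big)^2\\&\le256\lambda\,P_{\pi'}(g^2\mathbf 1_B)+4\lambda\,Q(g^2\mathbf 1_{B^c})\le256\lambda\,P_{\pi'}g^2 .\end{aligned}$$
Next take the bounded function $g=(p_{\pi'}-p_0)/q$. It satisfies $(P_{\pi'}-P_0)g=Qg^2$, so (S.6) gives $Qg^2\le2\lambda$. Hence
$$h^2(P_0,P_{\pi'})\le8Qg^2+(P_0+P_{\pi'})(B)\le16\lambda+80\lambda .$$
Altogether $\mathcal I(\pi')\le352\lambda$. ∎

**Lemma 2.** *Let $\lambda>0$, and suppose that no prior on $\Theta$ is $\lambda$-flat. Then there is a measurable $\ell_2$-valued map $H$ with $|H|^2\le64/\lambda$ and*
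$$P_0|H|^2\le2,\qquad|\Delta_\theta H|^2\ge\frac\lambda{128}\big(1+P_\theta|H|^2\big)\quad\text{for all }\theta\in\Theta.\tag{S.7}$$

*Proof.* Put $M^2=32/\lambda$.

*Step 1: finite alternatives.* Let $F\subset\Theta$ be finite. Finite sums of the vectors
$$\big((\Delta_\theta g)^2-\lambda(P_0+P_\theta)g^2\big)_{\theta\in F},\qquad g\text{ bounded},$$
form a convex cone in $\mathbb R^F$. If this cone missed the open positive orthant, a separating hyperplane would give a $\lambda$-flat prior on $F$. So there is a bounded map $G$ with finitely many coordinates such that
$$|\Delta_\theta G|^2>\lambda(P_0+P_\theta)|G|^2\qquad\text{for all }\theta\in F .$$
After appending a small constant coordinate and rescaling, we may assume $P_0|G|^2=1$.

Let $A=\{|G|>M\}$, so that $P_0(A)\le\lambda/32$, and put $G_F=(G\mathbf 1_{A^c},M\mathbf 1_A)$. If $P_\theta(A)\ge\lambda/16$, the last coordinate alone gives $|\Delta_\theta G_F|^2\ge\lambda/32$. Otherwise, by Cauchy–Schwarz,
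$$|\Delta_\theta(G\mathbf 1_A)|^2\le\frac{3\lambda}{32}(P_0+P_\theta)|G|^2\le\frac14|\Delta_\theta G|^2,$$
and so $|\Delta_\theta G_F|^2\ge\lambda/4$. In both cases,
$$|G_F|\le M,\qquad P_0|G_F|^2\le1,\qquad|\Delta_\theta G_F|^2\ge\lambda/32\quad\text{for }\theta\in F.\tag{S.8}$$

*Step 2: compactness.* Let $\Sigma_F=\sum_kG_{F,k}\otimes G_{F,k}$, a positive operator on $L_2(\mu)$ with trace at most $M^2$. Direct the finite sets $F$ by inclusion. Along a subnet, $\Sigma_F$ converges in the weak operator topology to a positive operator $\Sigma$. On positive operators the trace is lower semicontinuous for this topology, being a supremum over finite orthonormal families. So $\Sigma$ is of trace class, and $\Sigma=\sum_kg_k\otimes g_k$ for some sequence $G_*=(g_k)$.

The same semicontinuity, applied to $\phi\Sigma_F\phi$ for a bounded function $\phi$, gives
$$\int\phi^2|G_*|^2\,d\mu\le\liminf\int\phi^2|G_F|^2\,d\mu .$$
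Taking indicators for $\phi$ shows that $|G_*|\le M$ after a change on a null set. Taking $\phi^2=p_0\wedge k$ and letting $k\to\infty$ shows that $P_0|G_*|^2\le1$. Moreover, $|\int G_Fu\,d\mu|\to|\int G_*u\,d\mu|$ for $u\in L_2(\mu)$. Since all the maps are bounded by $M$, this extends to $u\in L_1(\mu)$, and in particular to $u=p_\theta-p_0$. Thus $G_*$ satisfies (S.8) for all $\theta\in\Theta$.

*Step 3: the variance under the alternative.* Put $H=(G_*,|G_*|^2/M)$, so that $|H|^2\le2|G_*|^2$. With $v=P_\theta|G_*|^2$,
$$|\Delta_\theta H|^2\ge\frac\lambda{32}\big(1+(v-1)_+^2\big)\ge\frac\lambda{128}(1+2v).$$
This gives (S.7). ∎

### A.3 Proof of rate attainability (Theorem 2)

Let $H$ satisfy (S.7). Suppose that, for some $K>0$, a statistic $Y$ satisfies
$$\mathbb P_\theta\big(Y-\langle\xi,\Delta_\theta H\rangle\big)^2\le K\big(1+P_\theta|H|^2\big),\qquad\theta\in\{0\}\cup\Theta.\tag{S.9}$$
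We claim that $T=\mathbf 1\{|Y|>\sqrt{3K/\alpha}\}$ succeeds if $\lambda\ge C_{\alpha,\beta}K$.

The level is at most $\alpha$ by Markov's inequality. For $\theta\in\Theta$, put $\delta=|\Delta_\theta H|$ and $\varepsilon^2=128K/\lambda$. By (S.7), the right side of (S.9) is at most $\varepsilon^2\delta^2$, and the threshold is at most $\varepsilon\delta\sqrt{3/\alpha}$. With probability at least $1-\beta/2$, the statistic $Y$ lies within $\varepsilon\delta\sqrt{2/\beta}$ of $\langle\xi,\Delta_\theta H\rangle\sim N(0,\delta^2)$. Hence
$$\mathbb P_\theta(1-T)\le\beta/2+\varepsilon\big(\sqrt{3/\alpha}+\sqrt{2/\beta}\big),$$
which proves the claim.

By Lemma 1, we may apply Lemma 2 with $\lambda=\mathcal I/400$. Let $H_j$ be the restriction of $H$ to $\mathcal X_j$, and let $Y=\sum_jS^{(j)}$ as in (5). By independence, the left side of (S.9) equals $\sum_jP_{j,\theta}|H_j-P_{j,\theta}H_j|^2$, which is at most $P_\theta|H|^2$. So (S.9) holds with $K=1$. ∎

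### A.4 Proof of Theorem 3

*Part (i).* We dominate the law of each report stochastically by a law that is close, in Hellinger distance, to its law under $\mathbb Q$.

Let $p_j$ be the randomized probability integral transform of $S^{(j)}$ under $\mathbb Q$. Then $p_j$ is uniform under $\mathbb Q$, and $S^{(j)}$ is almost surely a nondecreasing function of $p_j$. The latter also holds under each $\theta$ in the support of $\pi$, since $P_{j,\theta}\ll P_{j,\pi}$. By taking complements and disjoint unions, it suffices to treat events $\{p\in A\}$, where $A\subset(0,1)^m$ is a decreasing Borel set.

Fix $j$. Let $F$ be the distribution function of $p_j$ under $\theta$, and put $D(t)=F(t)-t$. The definition of $R_j$, applied to $g(x)=P(s<p_j\le t\mid X^{(j)}=x)$, gives
$$E_\pi\big(D(t)-D(s)\big)^2\le R_j^2\,(t-s).$$
Fix an integer $N\ge1$. For $1\le k\le N$, put $M_k=\sup\{|D(t)|:t\wedge(1-t)\le2^{-k}\}$.

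We use the Rademacher–Menshov argument [15]. If $t\le2^{-k}$ is a multiple of $2^{-N}$, then $(0,t]$ is a disjoint union of at most $N$ dyadic intervals. So $D(t)^2$ is at most $N$ times the sum of the squared increments of $D$ over all dyadic subintervals of $(0,2^{-k}]$ of length at least $2^{-N}$. That sum has expectation at most $NR_j^22^{-k}$. The same holds near $1$. Between grid points, monotonicity of $F$ adds at most $2^{-N}$ to $|D|$. Hence $a_j^2=\sum_{k=1}^N2^kM_k^2$ satisfies
$$E_\pi a_j^2\le4N^3R_j^2+4\cdot2^{-N}.\tag{S.10}$$

Let $B$ be the piecewise linear function that is symmetric about $1/2$ and interpolates $B(0)=0$, $B(2^{-k-1})=M_k$ for $1\le k\le N$, and $B(1/2)=M_1$. With $\delta=2^{-N-1}$, we have $B\ge|D|$ on $[\delta,1-\delta]$ and $\|B'\|_2^2\le8a_j^2$. Define the distribution function
$$G_j(t)=1\wedge\int_0^t(1+B')_+ .$$
Then $G_j(t)\ge1\wedge(t+B(t))\ge F(t)$ on $[\delta,1-\delta]$. Let $t_1$ be the first point at which $G_j=1$. Since $B(1)=0$ and $(1+x)_-\le x^2$,
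$$1-t_1=B(t_1)+\int_0^{t_1}(1+B')_-\le\sqrt{1-t_1}\,\|B'\|_2+\|B'\|_2^2 .$$
So $1-t_1\le3\|B'\|_2^2$. The squared Hellinger distance between $G_j$ and the uniform law is therefore at most $\|B'\|_2^2+1-t_1\le32a_j^2$.

Let $\tilde p_j$ be $p_j$ clipped to $[\delta,1-\delta]$. It is stochastically smaller under $G_j$ than under $F$. As $A$ is decreasing,
$$\mathbb P_\theta(\tilde p\in A)\le\Big(\bigotimes_jG_j\Big)(\tilde p\in A)\le\mathbb Q(\tilde p\in A)+\Big(32\sum_ja_j^2\Big)^{1/2}.$$
The same argument for $1-p$ and the complement of $A$ bounds the difference in the other direction. The event $\tilde p\ne p$ has probability at most $m2^{-N}$ under $\mathbb Q$ and under $E_\pi\mathbb P_\theta$. By (S.10),
$$E_\pi|\mathbb P_\theta T-\mathbb QT|\le C\Big(N^3\sum_jR_j^2+m2^{-N}\Big)^{1/2}.$$
Take $N=\lceil\log_2(C_\varepsilon m)\rceil$ with $C_\varepsilon$ large, and use (S.1). The comparison of $m_{\rm sum}$ with $m_{\rm mon}$ follows from Remark 1 and (6).

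*Part (ii).* We place Menshov's example [15] at many scales. Let $P_0$ be uniform on $(0,1)$. For an integer $L\ge2$, put $N=2^L$ and $\eta=1/(6N^2)$. For $1\le k\le L$, split $(2^{-k-1},2^{-k}]$ into $3N$ equal cells $J_{k,1},\dots,J_{k,3N}$, from left to right.

The alternatives are $\theta=(k,i)$ with $N<i\le2N$. We obtain $P_\theta$ from $P_0$ by adding mass $\eta2^{-k/2}/(i-l)$ uniformly to $J_{k,l}$, for $0<|i-l|\le N$. These changes sum to zero and none exceeds the mass of a cell, so $P_\theta$ is a probability measure.

Convolution with the sequence $z^{-1}\mathbf 1\{0<|z|\le N\}$ has norm at most $C$ on $\ell_2(\mathbb Z)$, since the sums $\sum_{z=1}^N\sin(zx)/z$ are uniformly bounded. Let $\bar g_{k,l}$ be the average of $g$ over $J_{k,l}$. For the uniform prior and a single trial,
$$E_\pi(\Delta_\theta g)^2\le\frac{C\eta^2}{LN}\sum_{k,l}2^{-k}\bar g_{k,l}^2\le\frac{C\eta^2}LP_0g^2 .$$
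By Lemma 1 and (6), $m_{\rm sum}\gtrsim_{\alpha,\beta}L/\eta^2$.

Let $\hat F$ be the empirical distribution function of the data and put $x_k=\eta L2^{-k/2}/4$. Reject if
$$\max_{k\le L}\ \sup_{t\le2^{-k}}\frac{\hat F(t)-t}{x_k}\ge1 .$$
This is a monotone test with $S^{(j)}=-X^{(j)}$. Under the null, $(\hat F(t)-t)/(1-t)$ is a martingale in $t$. Apply Doob's inequality to its exponential, followed by the binomial Chernoff bound at $t=2^{-k}\le1/2$. As $x_k\le2^{-k}$, scale $k$ leads to rejection with probability at most $\exp(-m2^kx_k^2/12)$. The level is thus at most $L\exp(-m\eta^2L^2/192)$.

Under $\theta=(k,i)$, let $t$ be the left endpoint of $J_{k,i}$. Then $\hat F(t)-t$ has mean $\eta2^{-k/2}\sum_{z=1}^Nz^{-1}\ge2x_k$ and variance at most $2^{-k}/m$. So the Type II error is at most $16/(m\eta^2L^2)$.

It follows that $m_{\rm mon}\lesssim_{\alpha,\beta}\log L/(\eta^2L^2)$. Hence $m_{\rm sum}/m_{\rm mon}\gtrsim_{\alpha,\beta}L^3/\log L$ and $\log m_{\rm mon}\lesssim_{\alpha,\beta}L$. Finally, $m_{\rm mon}\to\infty$ as $L\to\infty$, by part (i). ∎

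### A.5 Proofs of Theorems 4 and 5

The following inequality is due to Jayram [14] and was introduced to distributed estimation in [5]. We include its short proof.

**Lemma 3.** *Fix $U$, and let each trial have a reference law and a second law. Let $\Pi_A$ be the law of the final board when the trials in $A$ follow their second law and the others their reference law, independently. Then*
$$h^2(\Pi_{\{1,\dots,m\}},\Pi_\emptyset)\le4\sum_jh^2(\Pi_{\{j\}},\Pi_\emptyset).$$

*Proof.* The data that produce a given board form a product set. For disjoint $A,A'$, the mass functions therefore satisfy $\Pi_A\Pi_{A'}=\Pi_{A\cup A'}\Pi_\emptyset$, which gives $h(\Pi_A,\Pi_{A'})=h(\Pi_{A\cup A'},\Pi_\emptyset)$. Since $h$ is a Hilbert space distance, disjoint sets $A_1,\dots,A_k$ satisfy
$$\sum_{i<l}h^2(\Pi_{A_i},\Pi_{A_l})\le k\sum_ih^2(\Pi_{A_i},\Pi_\emptyset).$$
For even $k$, average over perfect matchings. This shows that the sets can be merged in pairs so that $\sum_ih^2(\Pi_{A_i},\Pi_\emptyset)$ grows by a factor at most $k/(k-1)$. Start from the singletons, padded with empty sets to a power of two, and use $\prod_{l\ge1}(1-2^{-l})^{-1}<4$. ∎

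Given the data of the other trials, the board is a function of $X^{(j)}$ with at most $2^b$ values. By convexity of $h^2$, it thus suffices to bound the Hellinger distance on a fixed partition of $\mathcal X_j$ into at most $2^b$ cells.

*Proof of the lower bound in Theorem 4.* Use $P_{j,\pi}$ as the reference law and $P_{j,\theta}$ as the second law. On such a partition, the squared Hellinger distance is at most
$$\sum_A\frac{(P_{j,\theta}(A)-P_{j,\pi}(A))^2}{P_{j,\pi}(A)} .$$
Each term has prior expectation at most $R_j^2$. Lemma 3 gives $E_\pi|\mathbb P_\theta T-\mathbb QT|\le2(2^b\sum_jR_j^2)^{1/2}$, and (S.1) completes the proof. ∎

*Proof of the upper bound in Theorem 4.* Apply Lemma 2 to a single trial with $\lambda=\Lambda/400$, obtaining $H$. The map that equals $H/\sqrt m$ on each of the $m$ trials satisfies (S.7) with $m\lambda$ in place of $\lambda$. We replace $s_j=\langle\xi,H(X^{(j)})\rangle$ by an unbiased one-bit estimate, using dyadic scales as in [12].

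Let $L$ be the least positive integer with $2^L\ge8/\sqrt\lambda$, so that $|H|\le2^L$. Put $I_1=(0,2]$ and $I_k=(2^{k-1},2^k]$ for $k\ge2$. Let $a_k=1/(2L)$ for $k\le L$ and $a_k=2^{L-k-1}$ for $k>L$. Independently for each trial, the seed selects a scale $k$ with probability $a_k$, and a uniform sign $\sigma$. Trial $j$ sends a Bernoulli variable $B_j$ with mean $2^{-k}|s_j|\mathbf 1\{\sigma s_j\in I_k\}$. Put $\hat s_j=\sigma2^{k+1}B_j/a_k$.

Given $\xi$ and the data, $\hat s_j$ has mean $s_j$. If $|s_j|\in I_k$, its second moment is
$$2^{k+1}|s_j|/a_k\le CL(1+s_j^2)+C2^{-L}|s_j|^3 .$$
Given the data, $s_j\sim N(0,|H(X^{(j)})|^2)$. Hence $\mathbb P_\theta\hat s_j^2\le CL(1+P_{1,\theta}|H|^2)$. The $\hat s_j$ are independent given $\xi$, so
$$Y=m^{-1/2}\sum_j\big(\hat s_j-\langle\xi,P_{1,0}H\rangle\big)$$
satisfies (S.9) with $K=CL$. By Section A.3, the resulting test succeeds once $m\lambda\ge C_{\alpha,\beta}L$. ∎

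*Proof of Theorem 5.* We use hypercontractivity, which is applied to messages of bounded length also in [9]. Let $t=1/(6b)$. In this proof $P_f=N(\sqrt{6bn}\,f,I_d)$ and $\Delta_f=P_f-P_0$. If $Y\sim P_f$ and $Z$ is an independent standard normal vector, then $\sqrt t\,Y+\sqrt{1-t}\,Z$ has the law of $\sqrt nX^{(j)}$.

By Lemma 1, $\pi$ is $\lambda$-flat for this family with $\lambda=2\Lambda_{6bn}(\pi)$, and we may assume $\lambda>0$. For $0\le u\le1$, flatness gives $(P_\pi u-P_0u)^2\le\lambda(P_\pi u+P_0u)$, and hence
$$P_\pi u\le2P_0u+3\lambda.\tag{S.11}$$

Consider a partition of $\mathbb R^d$ into at most $2^b$ cells $A$, ignoring null sets. Put
$$g_A(y)=P\big(\sqrt t\,y+\sqrt{1-t}\,Z\in A\big),\qquad a_A=P_0g_A .$$
Nelson's inequality [17] states that this Gaussian averaging operator is a contraction from $L_{1+2t}(P_0)$ to $L_3(P_0)$. So $P_0g_A^3\le a_A^{3/(1+2t)}\le a_A^{3-1/b}$. By Cauchy–Schwarz, $P_0g_A^2\le a_A^{2-1/b}$. By concavity, $\sum_Aa_A^{1-1/b}\le2$.

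Let $u_A=g_A\wedge(a_A/\sqrt\lambda)$ and $e=\sum_A(g_A-u_A)$. Then $0\le e\le1$ and $e\le\lambda\sum_Ag_A^3/a_A^2$. Thus $P_0e\le2\lambda$, and $P_\pi e\le7\lambda$ by (S.11). Flatness, together with (S.11) for $\lambda u_A^2/a_A^2$, gives
$$\sum_A\frac{E_\pi(\Delta_fu_A)^2}{a_A}\le3\lambda\sum_A\frac{P_0g_A^2+a_A^2}{a_A}\le9\lambda .$$
For $x\ge0$ and $a>0$ we have $(\sqrt x-\sqrt a)^2\le|x-a|\wedge\big((x-a)^2/a\big)$. If $x-a=z+z'$, this is at most $4z^2/a+2|z'|$, as one sees by comparing $|z|$ with $|z'|$. Therefore
$$E_\pi\sum_A\big(\sqrt{P_fg_A}-\sqrt{a_A}\big)^2\le36\lambda+2(P_0+P_\pi)e\le54\lambda .$$
Lemma 3, with the null as the reference law, gives $\mathcal D_\pi(T)^2\le216m\lambda=432\,m\Lambda_{6bn}(\pi)$. ∎

*The rounding in Remark 2.* In the class of [25] we have $\mathbb P_0|S^{(j)}|\le M$ and $|C_m(s)-C_m(s')|\le L(\sum_j|s_j-s_j'|^p)^q$. The level-$\alpha$ test rejects when $C_m\ge\kappa_\alpha$, where $\kappa_\alpha$ is strictly decreasing. Put $\varepsilon=(\kappa_{1/10}-\kappa_{1/8})/2$, and define $\delta$ by $L(m\delta^p)^q=\varepsilon$. Each trial reports an overflow if $|S^{(j)}|>8Mm$, and otherwise reports $S^{(j)}$ to within $\delta$. This takes $O(\log2m)$ bits. Reject if there is an overflow or if $C_m$ of the rounded values is at least $\kappa_{1/10}-\varepsilon$. This test dominates the original one, and its level is at most $1/8+1/8$.

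### A.6 Proofs of the corollaries

*Proof of Corollary 1.* For the upper bound, fix $f\in\Theta$ and let $\pi$ give its coordinates independent uniform signs. Trial $j$ contributes at most $h^2(P_{j,0},P_{j,\pi})+R_j^2\le3$ to $\mathcal I(\pi)$. Now suppose that $n_j\|f\|_\infty^2\le1$. In both models, the likelihood ratios $\ell_x$ of one coordinate satisfy $E_0\ell_x\ell_y=e^{n_jxy}$. Bounding $h^2$ by the chi-square divergence in each coordinate gives
$$h^2(P_{j,0},P_{j,\pi})\le\sum_i\big(\cosh(n_jf_i^2)-1\big)\le n_j^2\|f\|_4^4 .$$
For a uniform prior on two laws, the squared maximal correlation is at most their squared Hellinger distance, by Cauchy–Schwarz. In coordinate $i$ this is at most $4(e^{n_jf_i^2}-1)$. By Remark 1, $R_j^2\le8n_j\|f\|_\infty^2$.

For the lower bound, let $\pi$ be a prior on $\Theta$ and put $\tau_i=E_\pi f_i^2$. By the assumptions on $\Theta$, we have $(\sqrt{\tau_i})_i\in\Theta$. We may assume $\tau\ne0$. Let $\phi(0)=0$, and let $g_j$ be an unbiased estimator of $\phi(f)$ in trial $j$. Apply the flatness in Lemma 1 to the functions $g_j/(P_{j,0}+P_{j,\pi})g_j^2$. This gives
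$$2\mathcal I(\pi)\ge\sum_j\frac{E_\pi\phi^2}{(P_{j,0}+P_{j,\pi})g_j^2}.\tag{S.12}$$
At sample size $n$, both models have unbiased estimators of $f_i$ and $f_i^2$ with variances at most $2/n$ and $8/n^2+8f_i^2/n$. In the Gaussian model they are $X_i$ and $X_i^2-1/n$. In the Poisson model they are
$$\frac{X_i-nq_i}{n\sqrt{q_i}}\qquad\text{and}\qquad\frac{(X_i-nq_i)^2-X_i}{n^2q_i}.$$
For $\phi=f_i$ with $\tau_i$ maximal, the $j$-th term of (S.12) is at least $(1\wedge n_j\|\tau\|_\infty)/5$. For $\phi=\sum_i\tau_if_i^2$ we have $E_\pi\phi^2\ge\|\tau\|_2^4$, and the denominator is at most
$$E_\pi\phi^2+16\|\tau\|_2^2/n_j^2+8\|\tau\|_2^3/n_j .$$
The $j$-th term is then at least $(1\wedge n_j^2\|\tau\|_2^2)/25$. Adding the two bounds proves the claim. ∎

*Proof of Corollary 2.* Put $x=\sqrt{d/m}/s$, $\epsilon=s/(2d)$ and $a^2=c\psi/s$ with $c\le1$. Under $\pi$, let the $\sqrt nf_i$ be independent, equal to $\pm a$ with probability $\epsilon/2$ each and to zero otherwise. We have $e^{a^2}-1\le(1+x)^c-1\le cx$. As $\cosh y-1\le(e^y-1)^2/2$ for $y\ge0$,
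$$m\,h^2(P_{1,0},P_{1,\pi})\le md\epsilon^2(\cosh a^2-1)\le c^2/8 .$$
In a single coordinate $P_0\le2P_\pi$, so
$$\operatorname{Var}_\pi(P_\theta g)\le E_\pi(\Delta_\theta g)^2\le\epsilon(e^{a^2}-1)P_0g^2\le2\epsilon(e^{a^2}-1)P_\pi g^2 .$$
By Remark 1, $mR_1^2\le(ms/d)(e^{a^2}-1)$. If $m\le d$, this is at most $c\sqrt{m/d}\le c$. If $m>d$, then $a^2\le cd/(ms)\le1$ and it is at most $2c$. Hence $\mathcal I(\pi)\le3c$.

The event $s/4\le\|f\|_0\le s$ has prior probability bounded below by a universal constant. For $s\ge16$ this follows from Chebyshev's inequality, and for $s<16$ from $\pi(\|f\|_0=s)\ge4^{-s}$. On this event, $n\|f\|_2^2\ge c\psi/4$. For small $c$, Theorem 1 and Remark 1 give the lower bound.

For the upper bound we use the following result of [7]. For $Y\sim N(\vartheta,I_D)$ and any $\delta>0$, a test of the form $\mathbf 1\{\sum_i\phi(Y_i)>\kappa\}$ distinguishes $\vartheta=0$ from all $k$-sparse $\vartheta$ with $\|\vartheta\|_2^2\ge C_\delta k\log(1+\sqrt D/k)$, with both errors at most $\delta$. Applied to the concatenated data, with $D=md$ and $k=ms$, this is a sum test attaining the first term of $\psi$. The random projection test of [25, Section 2.2] is a sum test that succeeds when $n\rho^2\ge C_{\alpha,\beta}\,d/m$, which is the second term. ∎

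*Proof of Corollary 3.* Let $r<r^*$. Under $\pi$, let the $\sqrt nf_i$ be independent, equal to $a=\sqrt{2r\log d}$ with probability $\epsilon=2d^{-\zeta}$ and to zero otherwise. Then $\pi(\Theta)\to1$. With $\ell=e^{aZ-a^2/2}$ and $Z\sim N(0,1)$, put
$$V=E\frac{(\ell-1)^2}{1-\epsilon+\epsilon\ell}.$$
In one coordinate, $h^2(P_0,P_\pi)\le\epsilon^2V$, and by Cauchy–Schwarz the squared maximal correlation is at most $\epsilon V$. So $\Lambda(\pi)\le(d\epsilon^2+\epsilon)V\le2d\epsilon^2V$. For $u\in[0,1]$ and large $d$,
$$V\le2+2E\big(\ell^2\wedge\ell/\epsilon\big)\le2+2\epsilon^{u-1}E\ell^{1+u}\le4\epsilon^{u-1}d^{ru(1+u)} .$$
Hence $m\Lambda(\pi)\lesssim d^{\Gamma-(1+u)(\zeta-ru)}$. Take $u=1$ if $\zeta\le3\Gamma/4$, and $u=\sqrt{\Gamma-\zeta}/(\sqrt\Gamma-\sqrt{\Gamma-\zeta})$ otherwise. In both cases the exponent equals $u(1+u)(r-r^*)<0$. By Theorems 3 and 4, $\mathcal D_\pi(T)\to0$ uniformly over the stated tests, which gives the lower bound.

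Now let $r>r^*$. As $\Theta$ shrinks when $r$ grows, we may assume $r<\Gamma$. Put $q=4r\wedge\Gamma$, and let $S^{(j)}$ count the coordinates with $n(X_i^{(j)})^2>2q\log d$. Under the null, $\sum_jS^{(j)}$ has mean $d^{\Gamma-q+o(1)}$. Under every $f\in\Theta$ its mean is larger by at least $d^{\omega+o(1)}$, where
$$\omega=\Gamma-\zeta-(\sqrt q-\sqrt r)^2 .$$
Its variance is always at most its mean. Reject when the count exceeds its null mean by half the guaranteed excess. By Chebyshev's inequality, both errors tend to zero provided $\omega>(\Gamma-q)/2$.

If $r\le\Gamma/4$, then $r^*<\Gamma/4$, which forces $\zeta<3\Gamma/4$. The condition then reads $r>\zeta-\Gamma/2=r^*$. If $r>\Gamma/4$, the condition reads $\sqrt\Gamma-\sqrt r<\sqrt{\Gamma-\zeta}$. For $\zeta>3\Gamma/4$ this is $r>r^*$. For $\zeta\le3\Gamma/4$ it follows from $\sqrt\Gamma-\sqrt r<\sqrt\Gamma/2\le\sqrt{\Gamma-\zeta}$. ∎
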